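\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Cb}{\mathbf C}
\newcommand{\Db}{\mathbf D}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Ib}{\mathbf I}
\newcommand{\Jb}{\mathbf J}
\newcommand{\Mb}{\mathbf M}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Qb}{\mathbf Q}
\newcommand{\Rb}{\mathbf R}
\newcommand{\Xb}{\mathbf X}
\newcommand{\db}{\mathbf d}
\newcommand{\hb}{\mathbf h}
\newcommand{\jb}{\mathbf j}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
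\newcommand{\zb}{\mathbf z}

\title{Optimality of Hadamard sequences for fMRI\\ via diagonal dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hadamard sequences, which include the binary $m$-sequences, are a common way of timing the stimuli in functional magnetic resonance imaging (fMRI). Cheng and Kao (2015) proved that they are $\Phi_p$-optimal, $0\le p\le 1$, for estimating a hemodynamic response function with $K\ge4$ parameters once the design length reaches the largest root of a certain cubic. Their proof is a long analysis of extremal block matrices. We give a short direct proof, based on comparing one matrix with a diagonal matrix. It allows the cubic bound to be replaced by a smaller bound, the root of a quadratic. We also give an explicit sufficient length for every finite $p$, and recover the corresponding results on comparing two response functions.
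\end{abstract}

\section{Introduction}

In an event-related fMRI experiment, brief stimuli are shown to a subject whose brain is scanned at regular intervals. The signal that follows a stimulus is described by the hemodynamic response function (HRF). How precisely the HRF can be estimated depends on when the stimuli are shown, so the binary sequence of onsets has to be chosen with care.

Bura\v{c}as and Boynton (2002) recommended $m$-sequences for this purpose, and Kao (2014) studied the $D$-optimality of the larger class of Hadamard sequences. The $A$-optimality of these designs was established by Cheng and Kao (2015). For $K\ge4$ HRF parameters and a length $N\equiv3\pmod 4$, their Theorem~2.2 gives $\Phi_p$-optimality for all $p\in[0,1]$ whenever $N\ge N_0(K,1)$, the largest real root of
\begin{equation}\label{cubic}
c(x)=2x^3+(10-7K)x^2+2(2K-5)(K-1)x+4K^2-7K .
\end{equation}
Their Theorem~2.1 covers any bounded range of $p$, for unspecified large $N$, by way of a result of Cheng (1992). Further constructions of circulant fMRI designs were given by Lin, Phoa and Kao (2017).

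The only proof of the bound $N_0(K,1)$ that we know is the original one. It follows a method that goes back to Ehlich (1964), and that was developed for weighing designs by Galil and Kiefer (1980), Masaro (1988) and Sathe and Shenoy (1989). One first shows, by induction and by duplicating rows, that an $A$-optimal member of a class of integer matrices is a block matrix. One then shows that its blocks may be taken nearly equal in size, and that splitting a block does no harm. Finally, a result of Cheng (1987) leads from $p=1$ to $p<1$.

The present proof needs none of these steps, and never looks for an optimal matrix. We bound an arbitrary competitor above by a diagonal matrix built from its absolute row sums. This shows that the loss and the possible gain from departing from a Hadamard sequence are both controlled by one number, and the Sherman--Morrison formula then compares them. The argument survives the addition of a multiple of the identity, so the case $p<1$ follows by integration. It also proves a little more than the original, since $N_0(K,1)$ is replaced by a smaller number.

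Section~2 sets out the model and the results on estimating an HRF. Section~3 treats the difference of two HRFs, and Section~4 concludes. The main theorem, Theorem~\ref{main}, is proved in the Appendix, which relies only on Lemma~\ref{reduce}. No result from design theory is assumed.

\section{Designs for estimating one HRF}

\subsection{Model and optimality criteria}

We work in the setting of Cheng and Kao (2015). For a vector $\db$ of length $N$, let $\Xb_d$ be the $N\times K$ matrix whose columns are the cyclic shifts of $\db$ by $0,1,\dots,K-1$ places. Write $\jb_n$ for the vector of $n$ ones and $\Jb_n=\jb_n\jb_n^T$. Without a subscript, $\jb$, $\Jb$ and the identity $\Ib$ have order $K$. An fMRI design is a vector $\db\in\{0,1\}^N$ whose ones mark the stimulus onsets, and the observations follow
\[
\mathbf y=\gamma\jb_N+\Xb_d\hb+\boldsymbol\varepsilon .
\]
Here $\hb$ contains the $K$ heights of the HRF, $\gamma$ is a nuisance parameter, and the errors are uncorrelated with equal variances. The information matrix for $\hb$ is
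\[
\Mb_b(\Xb_d)=\Xb_d^T(\Ib_N-N^{-1}\Jb_N)\Xb_d .
\]

\begin{definition}
For a positive definite $\Mb$, put $\Phi_p\{\Mb\}=[\tr(\Mb^{-p})/K]^{1/p}$ when $0<p<\infty$, and $\Phi_0\{\Mb\}=|\Mb|^{-1/K}$. For a singular $\Mb$, put $\Phi_p\{\Mb\}=\infty$. A design is \emph{$\Phi_p$-optimal} in a class if its information matrix minimizes $\Phi_p$ over that class.
\end{definition}

The cases $p=0$ and $p=1$ are $D$- and $A$-optimality. Since $\Phi_p\{\Mb\}$ is a power mean of the eigenvalues of $\Mb^{-1}$, it is continuous and nondecreasing in $p\ge0$, and is at least $K/\tr\Mb$. It is also nonincreasing in the L\"owner order $\preceq$.

\subsection{Reduction to integer matrices}

If $\tilde\db=\pm(\jb_N-2\db)$, then $\Mb_b(\Xb_{\tilde d})=4\Mb_b(\Xb_d)$, because centering removes constant columns; compare Cheng (2014). Hence $\db$ is $\Phi_p$-optimal in $\{0,1\}^N$ exactly when $\tilde\db$ is $\Phi_p$-optimal in $\{-1,1\}^N$, and it is enough to work with the latter class.

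From now on $N\equiv3\pmod4$ and $N>K$. Let $\mathcal A$ be the set of symmetric $K\times K$ integer matrices with zero diagonal, and let
\[
\Mb^*=(N+1)(\Ib-N^{-1}\Jb).
\]
With $\omega=(N+1)/N$, the eigenvalues of $\Mb^*$ are $\beta=\omega(N-K)$ on $\jb$, and $\alpha=N+1$ on its orthogonal complement. Note that $\alpha-\beta=\omega K$. The following observation is Lemma~2.2 of Cheng and Kao (2015), and we include its proof.

\begin{lemma}\label{reduce}
For every $\tilde\db\in\{-1,1\}^N$ there is an $\Ab\in\mathcal A$ with $\Mb_b(\Xb_{\tilde d})\preceq\Mb^*+4\Ab$.
\end{lemma}

\begin{proof}
Two columns of $\Xb_{\tilde d}$ contain equally many ones, so they differ in an even number of places. Their inner product is therefore congruent to $N$, that is, to $-1$, modulo $4$. Thus $\Xb_{\tilde d}^T\Xb_{\tilde d}=(N+1)\Ib-\Jb+4\Ab$ with $\Ab\in\mathcal A$. The common column sum $a$ is odd, so
\[
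\Mb_b(\Xb_{\tilde d})=\Xb_{\tilde d}^T\Xb_{\tilde d}-a^2N^{-1}\Jb
\preceq\Xb_{\tilde d}^T\Xb_{\tilde d}-N^{-1}\Jb=\Mb^*+4\Ab .\qedhere
\]
\end{proof}

Consequently, a design with information matrix $\Mb^*$ is $\Phi_p$-optimal in $\{-1,1\}^N$ as soon as
\begin{equation}\label{goal}
\Phi_p\{\Mb^*\}\le\Phi_p\{\Mb^*+4\Ab\}\quad
\text{for all $\Ab\in\mathcal A$ with $\Mb^*+4\Ab$ positive definite.}
\end{equation}

\subsection{Main results}

We begin with an explicit form of Theorem~2.1 of Cheng and Kao (2015). It is independent of the main theorem below. Its proof uses Klein's inequality [see Carlen (2010)]: if $g$ is convex and differentiable on an interval containing the spectra of the symmetric matrices $\Pb$ and $\Qb$, then
\begin{equation}\label{klein}
\tr\{g(\Qb)-g(\Pb)-g'(\Pb)(\Qb-\Pb)\}\ge0 .
\end{equation}
Indeed, if $(\lambda_i,\mathbf p_i)$ and $(\mu_j,\mathbf q_j)$ are orthonormal eigensystems of $\Pb$ and $\Qb$, the trace equals $\sum_{i,j}(\mathbf p_i^T\mathbf q_j)^2\{g(\mu_j)-g(\lambda_i)-g'(\lambda_i)(\mu_j-\lambda_i)\}$. In particular, $\tr g(\cdot)$ is convex.

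\begin{theorem}\label{large}
Let $N\equiv3\pmod4$ and $p_0>0$, and let $\tilde\db^*\in\{-1,1\}^N$ satisfy $\Mb_b(\Xb_{\tilde d^*})=\Mb^*$. If $N\ge(10p_0+21)K$, then for every $p\in[0,p_0]$, $\tilde\db^*$ is $\Phi_p$-optimal in $\{-1,1\}^N$ and $(\jb_N\pm\tilde\db^*)/2$ is $\Phi_p$-optimal in $\{0,1\}^N$.
\end{theorem}

\begin{proof}
We verify (\ref{goal}). By continuity we may take $p>0$, and we may assume $\Ab\ne\mathbf 0$. Put $f(\lambda)=\lambda^{-p}$ and $\Lambda=\alpha+4K$. We have $\Lambda/\beta\le1+5K/(N-K)$, $N-K\ge10(p+2)K$ and $\omega\le22/21$, so
\begin{equation}\label{ratio}
\omega(\Lambda/\beta)^{p+2}\le\omega e^{1/2}<2 .
\end{equation}

Let $\Bb=\theta\Ab$, where $\theta=\min\{1,K/\|\Ab\|\}$ and $\|\cdot\|$ is the spectral norm. Then $\jb^T\Bb\jb\le\tr\Bb^2$. If $\theta=1$, this holds because the entries are integers. If $\theta<1$, it holds because $\jb^T\Bb\jb\le K\|\Bb\|=\|\Bb\|^2$.

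The spectra of $\Mb^*$ and $\Mb^*+4\Bb$ lie in $(0,\Lambda]$, where $g(\lambda)=f(\lambda)-f''(\Lambda)\lambda^2/2$ is convex. Also $\tr\Bb=0$ and $f'(\Mb^*)=f'(\alpha)\Ib-\kappa\Jb$, where $\kappa=\{f'(\alpha)-f'(\beta)\}/K$ lies in $[0,\omega f''(\beta)]$. By (\ref{klein}) and (\ref{ratio}),
\[
\tr f(\Mb^*+4\Bb)-\tr f(\Mb^*)\ge-4\kappa\,\jb^T\Bb\jb+8f''(\Lambda)\tr\Bb^2
\ge4\{2f''(\Lambda)-\omega f''(\beta)\}\tr\Bb^2\ge0 .
\]
The convex function $x\mapsto\tr f(\Mb^*+4x\Ab)$ on $[0,1]$ is thus at least as large at $\theta$ as at $0$. The same is then true at $1$, which is (\ref{goal}).
\end{proof}

For $p\le1$, much shorter designs are optimal. Define
\begin{equation}\label{quad}
q(x)=4(x-K)(x-K+1)-(x-3)(2x-K)=2x^2+(10-7K)x+4K^2-7K .
\end{equation}
For $K\ge4$, the larger root of $q$ is
\[
N_1(K)=\tfrac14\Bigl\{7K-10+\sqrt{(K-2)(17K-50)}\Bigr\}.
\]
Since $q(2K-2)=-(2K-3)(K-4)\le0$, we have $N_1(K)\ge2K-2$. The cubic (\ref{cubic}) is $c(x)=(x+1)q(x)-2x^2$, which is negative at $N_1(K)$. Therefore
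\begin{equation}\label{compare}
2K-2\le N_1(K)<N_0(K,1),
\end{equation}
and the next theorem contains Theorem~2.2 of Cheng and Kao (2015). Its proof is in the Appendix.

\begin{theorem}\label{main}
Let $N\equiv3\pmod4$, and let $\tilde\db^*\in\{-1,1\}^N$ satisfy $\Mb_b(\Xb_{\tilde d^*})=\Mb^*$. If $K\ge4$ and $N\ge N_1(K)$, then for every $p\in[0,1]$, $\tilde\db^*$ is $\Phi_p$-optimal in $\{-1,1\}^N$ and $(\jb_N\pm\tilde\db^*)/2$ is $\Phi_p$-optimal in $\{0,1\}^N$.
\end{theorem}

Suppose that a Hadamard matrix of order $N+1$ has only ones in its first row and column, and that its remaining $N\times N$ core is circulant. If $\tilde\db_H$ is a column of the core, then $\db_H=(\jb_N-\tilde\db_H)/2$ is called a \emph{Hadamard sequence}.

\begin{corollary}\label{had}
If $K\ge4$ and $N\ge N_1(K)$, a Hadamard sequence of length $N$ is $A$- and $D$-optimal for estimating the HRF.
\end{corollary}

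\begin{proof}
Each column of the core sums to $-1$, and distinct columns have inner product $-1$. So $\Mb_b(\Xb_{\tilde d_H})=(N+1)\Ib-\Jb-N^{-1}\Jb=\Mb^*$, and Theorem~\ref{main} applies.
\end{proof}

\begin{example}
For $K=9$ we have $N_1(9)\approx19.96$, whereas $N_0(9,1)\approx21.34$. For $(N,K)=(7,4)$, $(15,7)$ and $(23,10)$, we find $q(N)=8$, $12$ and $8$, while $c(N)<0$. Hadamard sequences exist in these three lengths. They are $A$-optimal for the stated $K$ by Corollary~\ref{had}, although $N<N_0(K,1)$.
\end{example}

\section{Designs for comparing two HRFs}

With two stimulus types, a design is a vector $\ub\in\{0,1,2\}^N$, where $0$ means that no stimulus is shown. Let $\Xb_{u,i}$ be the matrix of $K$ cyclic shifts of the indicator vector of type $i$. The model is
\[
\mathbf y=\gamma\jb_N+\Xb_{u,1}\hb_1+\Xb_{u,2}\hb_2+\boldsymbol\varepsilon,
\]
and $\Mb_u$ denotes the information matrix for $\hb_1-\hb_2$. Let $\bar\db\in\{-1,0,1\}^N$ be obtained from $\ub$ by changing each $2$ to $-1$. Then $\Mb_u$ is the Gram matrix of $\Xb_{\bar d}/2$ after $\jb_N$ and the columns of $\Xb_{u,1}+\Xb_{u,2}$ have been projected out. As Cheng and Kao (2015) noted, this gives
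\begin{equation}\label{two}
\Mb_u\preceq\Mb_b(\Xb_{\bar d})/4 .
\end{equation}
Equality holds when $\ub$ has no zero, for then $\Xb_{u,1}+\Xb_{u,2}$ is constant. The following result contains their Theorems~3.1, 3.2 and 3.4(a). The treatment of zeros for $p\le1$ is theirs.

\begin{theorem}
Under the hypotheses of Theorem~\ref{large} or Theorem~\ref{main}, and for the same range of $p$, $\tilde\db^*$ is $\Phi_p$-optimal in $\{-1,0,1\}^N$. The designs $(3\jb_N\pm\tilde\db^*)/2$ are $\Phi_p$-optimal in $\{0,1,2\}^N$ for estimating $\hb_1-\hb_2$.
\end{theorem}

\begin{proof}
By (\ref{two}), the second claim follows from the first. For the first, only competitors $\bar\db$ with a zero remain to be considered. They have $\tr\Mb_b(\Xb_{\bar d})\le K(N-1)$, and hence $\Phi_p\{\Mb_b(\Xb_{\bar d})\}\ge1/(N-1)$. It suffices to show that $\Phi_p\{\Mb^*\}\le1/(N-1)$ for the largest $p$ in the range.

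In the case of Theorem~\ref{main}, $N$ is odd, so $N\ge2K-1$ by (\ref{compare}). This is equivalent to
\[
\Phi_1\{\Mb^*\}=\frac{N-K+1}{(N+1)(N-K)}\le\frac1{N-1}.
\]
In the case of Theorem~\ref{large}, let $f(\lambda)=\lambda^{-p_0}$. By (\ref{ratio}), $\omega|f'(\beta)|\le2|f'(\alpha)|$. Convexity now gives
\[
K^{-1}\tr f(\Mb^*)=f(\alpha)+\frac{f(\beta)-f(\alpha)}K
\le f(\alpha)+2|f'(\alpha)|\le f(\alpha-2)=f(N-1).\qedhere
\]
\end{proof}

\section{Conclusion}

The optimality of Hadamard sequences for $0\le p\le1$ follows from diagonal dominance and the inequality $a^2\ge|a|$ for integers $a$. No classification of optimal matrices is required. As shown at the end of the Appendix, $N_1(K)$ is the exact threshold for (\ref{goal}) with $p=1$. We do not claim that it is the exact threshold for designs, since a matrix $\Mb^*+4\Ab$ need not arise from a sequence. Any further improvement must use more about sequences than Lemma~\ref{reduce} does. The constants in Theorem~\ref{large} have not been optimized.

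\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{lemma}{0}
\section*{Appendix: Proof of Theorem~\ref{main}}

We have to verify (\ref{goal}). Up to a factor $4$, the matrices there have the form $t\Ib-w\Jb+\Ab$. Lemma~\ref{degree} deals with $t\Ib+\Ab$, and Lemma~\ref{trace} restores the term $-w\Jb$. The first bound in Lemma~\ref{degree} is a standard consequence of diagonal dominance, and has the form of the bound of Caro (1979) and Wei (1981) for independent sets in graphs. What matters here is that the same number $T$ also occurs in the second bound.

\begin{lemma}\label{degree}
Let $t>1$ be real, let $\Ab=(a_{ij})\in\mathcal A$, and suppose that $\Gb=t\Ib+\Ab$ is positive definite. Put
\[
\Rb=t\Gb^{-1},\qquad s_i=\sum_j|a_{ij}|,\qquad T=\sum_i\frac{s_i}{t+s_i}.
\]
Then
\[
\jb^T\Rb\jb\ge K-T\qquad\text{and}\qquad\tr\Rb\ge K+\frac T{t-1}.
\]
\end{lemma}

\begin{proof}
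Let $\Db=\operatorname{diag}(t+s_1,\dots,t+s_K)$. For every $\zb$,
\[
\zb^T(\Db-\Gb)\zb=\sum_{i<j}|a_{ij}|\{z_i-\operatorname{sgn}(a_{ij})z_j\}^2\ge0 .
\]
Hence $\Rb\succeq t\Db^{-1}$, and $\jb^T\Rb\jb\ge\sum_it/(t+s_i)=K-T$.

Next let $\Cb=\Ib+\Ab=\Gb-(t-1)\Ib$. Then $\Cb\Rb\Cb=t\Gb-2t(t-1)\Ib+(t-1)^2\Rb$. Since $a_{ij}^2\ge|a_{ij}|$, the $i$th row of $\Cb$ has squared length at least $1+s_i$. Therefore
\[
(t-1)^2\tr\Rb-t(t-2)K=\tr(\Cb\Rb\Cb)\ge t\tr(\Cb\Db^{-1}\Cb)
\ge\sum_i\frac{t(1+s_i)}{t+s_i}=K+(t-1)T .
\]
As $t(t-2)+1=(t-1)^2$, this is the second bound.
\end{proof}

\begin{lemma}\label{trace}
Let $t>1$ and $w>0$ be real, and suppose that $m=t/w-K$ satisfies $m\ge1$ and
\begin{equation}\label{cond}
m(m+1)\ge(t-1)(2m+K).
\end{equation}
If $\Ab\in\mathcal A$ and $\Eb=t\Ib-w\Jb+\Ab$ is positive definite, then
$\tr\Eb^{-1}\ge\tr(t\Ib-w\Jb)^{-1}$.
\end{lemma}

\begin{proof}
The matrix $\Gb=\Eb+w\Jb$ is positive definite, so Lemma~\ref{degree} applies. In its notation, put
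\[
\vb=\jb-\Rb\jb=\Ab\Gb^{-1}\jb,\qquad\sigma=\jb^T\vb=K-\jb^T\Rb\jb\le T .
\]
We have $\Eb/t=\Rb^{-1}-\Jb/(m+K)$. Its determinant is $|\Rb|^{-1}(m+\sigma)/(m+K)$, so $m+\sigma>0$. By the Sherman--Morrison formula,
\[
t\tr\Eb^{-1}=\tr\Rb+\frac{\|\Rb\jb\|^2}{m+\sigma}
=\tr\Rb+\frac{K-2\sigma+\|\vb\|^2}{m+\sigma}.
\]
For $\Ab=\mathbf 0$ this equals $K+K/m$. Subtracting that value and multiplying by $m+\sigma$, we see that the claim is equivalent to
\begin{equation}\label{need}
(\tr\Rb-K)(m+\sigma)+\|\vb\|^2\ge\sigma(2+K/m).
\end{equation}

The left side is nonnegative by Lemma~\ref{degree}, so we may assume $\sigma>0$. Then $\Ab\neq\mathbf 0$, and by symmetry $\Ab$ has $k\ge2$ nonzero rows. Each of them contributes at least $\delta=1/(t+1)$ to $T$, so $T\ge k\delta\ge2\delta$. The vector $\vb=\Ab\Gb^{-1}\jb$ vanishes outside these rows. Summing $v_i^2\ge2\delta v_i-\delta^2$ over them gives
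\[
\|\vb\|^2\ge2\delta\sigma-k\delta^2\ge\delta(2\sigma-T).
\]
Using $\tr\Rb-K\ge T/(t-1)$ and $T\sigma\ge2\delta\sigma$, we find that the left side of (\ref{need}) is at least
\[
\frac{Tm+2\delta\sigma}{t-1}+\delta(2\sigma-T)
=\sigma\,\frac{m+1}{t-1}+(T-\sigma)\Bigl(\frac m{t-1}-\delta\Bigr),
\]
where the equality uses $2\delta/(t-1)+\delta=1/(t-1)$. The last product is nonnegative, because $\sigma\le T$ and $m\ge1$. The first term is at least $\sigma(2+K/m)$ by (\ref{cond}). This proves (\ref{need}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $t=(N+1)/4$ and $w=(N+1)/(4N)$, so that $\Mb^*/4=t\Ib-w\Jb$ and $m=N-K$. By (\ref{compare}), $t>1$ and $m\ge1$. By (\ref{quad}), condition (\ref{cond}) says exactly that $q(N)\ge0$, which holds for $N\ge N_1(K)$. Lemma~\ref{trace} therefore gives (\ref{goal}) for $p=1$.

Now keep $w$ fixed and increase $t$, which increases $m$. On substituting $t=w(m+K)$, condition (\ref{cond}) becomes
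\[
(1-2w)\frac{m^2}{3m+K}\ge wK-1 .
\]
Since $w<1/2$, the left side increases with $m$, and the condition remains true. So Lemma~\ref{trace} applies with $t+r$ in place of $t$, and for every $\Ab$ in (\ref{goal}),
\[
\tr(\Mb^*/4+\Ab+r\Ib)^{-1}\ge\tr(\Mb^*/4+r\Ib)^{-1}\qquad\text{for all }r\ge0 .
\]
For $0<p<1$, multiply by $r^{-p}$ and integrate, using the classical formula
\[
\lambda^{-p}=\frac{\sin\pi p}{\pi}\int_0^\infty\frac{r^{-p}}{\lambda+r}\,dr,\qquad\lambda>0 .
\]
This gives (\ref{goal}) for $0<p<1$, and letting $p\to0$ gives it for $p=0$. The theorem follows from Lemma~\ref{reduce}.
\end{proof}

Finally, condition (\ref{cond}) cannot be weakened. Let $a_{12}=a_{21}=1$, and let all other entries of $\Ab$ be zero. Then $\Gb$ is positive definite, and
\[
\sigma=2\delta,\qquad\|\vb\|^2=2\delta^2,\qquad\tr\Rb-K=\frac{2\delta}{t-1}.
\]
Since $m+\sigma>0$, the matrix $\Eb$ is positive definite. The left side of (\ref{need}) equals $\sigma(m+1)/(t-1)$, so for this $\Ab$ inequality (\ref{need}) is equivalent to (\ref{cond}). In particular, (\ref{goal}) fails for $p=1$ whenever $N>K\ge4$ and $q(N)<0$. As $q(K)=-K(K-3)<0$, these are precisely the lengths with $K<N<N_1(K)$.

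\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\textsc{Bura\v{c}as, G. T.} and \textsc{Boynton, G. M.} (2002). Efficient design of event-related fMRI experiments using M-sequences. \emph{NeuroImage} \textbf{16} 801--813.

\textsc{Carlen, E.} (2010). Trace inequalities and quantum entropy: An introductory course. \emph{Contemp. Math.} \textbf{529} 73--140.

\textsc{Caro, Y.} (1979). New results on the independence number. Technical report, Tel Aviv Univ.

\textsc{Cheng, C.-S.} (1987). An optimization problem with applications to optimal design theory. \emph{Ann. Statist.} \textbf{15} 712--723.

\textsc{Cheng, C.-S.} (1992). On the optimality of (M.S)-optimal designs in large systems. \emph{Sankhy\=a Ser. A} \textbf{54} 117--125.

\textsc{Cheng, C.-S.} (2014). Optimal biased weighing designs and two-level main-effect plans. \emph{J. Stat. Theory Pract.} \textbf{8} 83--99.

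\textsc{Cheng, C.-S.} and \textsc{Kao, M.-H.} (2015). Optimal experimental designs for fMRI via circulant biased weighing designs. \emph{Ann. Statist.} \textbf{43} 2565--2587. arXiv:1510.08661.

\textsc{Ehlich, H.} (1964). Determinantenabsch\"atzung f\"ur bin\"are Matrizen mit $n\equiv3 \bmod 4$. \emph{Math. Z.} \textbf{84} 438--447.

\textsc{Galil, Z.} and \textsc{Kiefer, J.} (1980). $D$-optimum weighing designs. \emph{Ann. Statist.} \textbf{8} 1293--1306.

\textsc{Kao, M.-H.} (2014). A new type of experimental designs for event-related fMRI via Hadamard matrices. \emph{Statist. Probab. Lett.} \textbf{84} 108--112.

\textsc{Lin, Y.-L.}, \textsc{Phoa, F. K. H.} and \textsc{Kao, M.-H.} (2017). Optimal design of fMRI experiments using circulant (almost-)orthogonal arrays. \emph{Ann. Statist.} \textbf{45} 2483--2510.

\textsc{Masaro, J.} (1988). On $A$-optimal block matrices and weighing designs when $N\equiv3\pmod4$. \emph{J. Statist. Plann. Inference} \textbf{18} 363--370.

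\textsc{Sathe, Y. S.} and \textsc{Shenoy, R. G.} (1989). $A$-optimal weighing designs when $N\equiv3\pmod4$. \emph{Ann. Statist.} \textbf{17} 1906--1915.

\textsc{Wei, V. K.} (1981). A lower bound on the stability number of a simple graph. Technical memorandum, Bell Laboratories.

\endgroup
\end{document}
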